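# A short proof of Marugame's theorem on the volume of the Blaschke metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marugame proved that the logarithmic coefficient $L$ in the volume expansion of the Blaschke metric of a strictly convex domain is the integral of a local expression in the affine metric and the Fubini–Pick form of the boundary, and that it is conformally invariant. We give a short, self-contained proof in the same generality. In coordinates given by the straight affine normal lines, the projective structure is explicit and only one scalar function has to be expanded. The method also gives a closed formula for $L$ when the boundary has dimension six.

## 1. Introduction

### Setting

Let $N$ be an oriented, locally flat projective manifold of dimension $n+1\ge3$. Let $\Omega\subset N$ be a relatively compact domain with smooth boundary $M$.

We work on the cone $\widetilde N\to N$, the $\mathbb R_+$-bundle on which projective densities of weight $w$ are the functions homogeneous of degree $w$ [BEG]. Since $N$ is locally flat, $\widetilde N$ is locally an open cone in $\mathbb R^{n+2}$, with transition maps in $SL(n+2,\mathbb R)$. The position vector $Z$, the ordinary derivative $D$ and the determinant are therefore globally defined, and we compute as in $\mathbb R^{n+2}$.

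A *scale* is a positive density $\tau$ of weight 1. It identifies $N$ with the hypersurface $\{\tau=1\}$ and gives $N$ the volume element $\mathrm{vol}_\tau=|\det(Z,\cdot,\dots,\cdot)|$. For vector fields tangent to this hypersurface,
$$D_UW=\nabla^\tau_UW-P^\tau(U,W)Z,$$
where $\nabla^\tau$ is the connection of the scale and $P^\tau$ is its projective Schouten tensor. This formula translates our notation into that of [M1].

A *defining density* is a density $\rho$ of weight 2 with $\Omega=\{\rho<0\}$ and $d\rho\ne0$ over $M$. We assume that $M$ is *strictly convex*, meaning that $D^2\rho$ is positive definite on $TM$. We call $\rho$ a *Fefferman density* if
$$\mathcal J[\rho]:=\det D^2\rho=\begin{cases}-1+O(\rho^{n/2+1}),& n\text{ even},\\ -1+O(\rho^\infty),& n\text{ odd}.\end{cases}$$
For such a density put $u=(-2\rho)^{1/2}$. Since $u$ has weight 1, the form
$$g=-u^{-1}D^2u$$
descends to $\Omega$. We shall see that it is positive definite near $M$. The *Blaschke metric* is $g$ near $M$, extended to a Riemannian metric on $\Omega$.

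A scale induces on $M$ the affine metric $h$, the Fubini–Pick form $A$ and the affine shape operator $S$. As the scale varies, $h$ runs through a conformal class $[h]$. We recall these notions, and that of a *normalized* scale, in §2.

We write $\nabla$, $\mathrm{Ric}$ and $\mathrm{Scal}$ for the Levi-Civita connection and the curvatures of $h$. A tensor is *natural in* $T_1,\dots,T_k$ if it is a universal linear combination of contractions of tensor products of $h$, $h^{-1}$, the $T_i$ and their covariant derivatives. Here "universal" means that the formula depends only on $n$.

**Theorem** (Marugame [M1, Theorems 3.4, 4.10 and 5.11]). *Fefferman densities exist. Let $g$ be the Blaschke metric of one of them.*

**(a)** *For every scale $\tau$, as $\varepsilon\to0$,*
$$\mathrm{Vol}_g\{u>\varepsilon\tau\}=\sum_{0\le 2j<n}c_{2j-n}\,\varepsilon^{2j-n}+\begin{cases}V+o(1),& n\text{ odd},\\ L\log\frac1\varepsilon+V+o(1),& n\text{ even}.\end{cases}$$
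*If $n$ is odd, $V$ is independent of $\tau$. If $n$ is even, $L$ is independent of $\tau$.*

**(b)** *For every normalized scale, the $c_{2j-n}$ and $L$ are integrals over $(M,h)$ of scalars natural in $\mathrm{Ric}$, $A$ and $S$.*

**(c)** *If $n$ is even, there is a scalar $F$, natural in $\mathrm{Ric}$ and $A$ alone, such that $L=\int_MF\,\mathrm{vol}_h$ for every $h\in[h]$. In particular, this integral is conformally invariant.*

### Previous work and what is new

The only earlier proof of (b) and (c) that I know is that of [M1]. It follows the flow of a vector field that depends on $\rho$, and studies the affine geometry of all the level sets of $\rho/\tau^2$. This leads to a simultaneous induction for nine families of scalars and tensors [M1, Proposition 4.9], together with a rule for commuting transverse and tangential derivatives. The shape operator is then eliminated by comparing the projective and conformal tractor connections and by introducing harmonic scales. That paper also computes $L$ for $n=2,4$. The sequel [M2] builds on it to identify $L$ with a multiple of a total $Q$-curvature.

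The new step here is to use the straight affine normal lines as coordinates. They do not depend on $\rho$, and they rule the hypersurface $\{\tau=1\}$ of a normalized scale. In these coordinates the Monge–Ampère operator is given by one exact formula, (8), whose coefficients are tensors on $M$. The coupled induction is replaced by one scalar recursion, (9). No commutation rule, conformal tractor bundle or harmonic scale is needed, and no result of [M1] or [M2] is used.

The other ingredients are classical, and we derive what we need from them. The affine normal and the Gauss–Codazzi equations belong to affine hypersurface theory [NS]. Solving the Monge–Ampère equation order by order is Fefferman's method [F], used in the real case by Sasaki [S]. The parity argument for (a) is Graham's [G], and is also used in [M1].

The proof occupies §§2–4. Section 5 is an application. It recovers the formula for $n=4$ and gives one for $n=6$, which appears to be new.

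## 2. A frame along the boundary

Let $X:M\to\widetilde N$ be a section of the cone over $M$. Subscripts $a,b,\dots$ on $X$, $Y$ and $Z$ denote covariant derivatives along $M$. There are an outward vector field $Y$ along $X$ and a metric $h$ on $M$ such that
$$\begin{gathered}X_{ab}=-A_{ab}{}^cX_c-h_{ab}Y-P_{ab}X,\qquad Y_a=S_a{}^bX_b-Q_aX,\\ |\det(X,Y,X_1,\dots,X_n)|=\sqrt{\det h}\end{gathered}\tag{1}$$
for some tensors $A,P,S,Q$. Here $A$ and $P$ are symmetric in $a,b$.

To see this, start with any outward $Y$ and let $-h_{ab}$ be the $Y$-component of $\partial_a\partial_bX$. Differentiating $\rho(X)=0$ twice gives $h_{ab}\,d\rho(Y)=D^2\rho(X_a,X_b)$, so $h$ is positive definite. Multiplying $Y$ by $\lambda>0$ divides $h$ by $\lambda$, so a unique $\lambda$ achieves the determinant condition. Adding $W^bX_b$ to $Y$ changes the $Y$-component of $Y_a$ by $-h_{ab}W^b$, so a unique $W$ removes that component.

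The only remaining freedom is
$$Y\mapsto Y+\varphi X,\qquad\text{under which}\qquad S\mapsto S+\varphi h,\quad P\mapsto P-\varphi h,\tag{2}$$
while $h$ and $A$ are unchanged. If $X$ is replaced by $e^\Upsilon X$, the determinant condition replaces $Y$ by $e^{-\Upsilon}Y$ modulo $X$ and the $X_a$, and it replaces $h$ by $e^{2\Upsilon}h$. So sections $X$ correspond exactly to the metrics in a conformal class $[h]$.

A scale $\tau$ determines $X$ and $Y$ by $\tau(X)=1$ and $d\tau_X(Y)=0$. Read modulo $X$, equations (1) are then the usual definitions of the affine normal (the projection of $Y$ to $N$), the affine metric $h$, the Fubini–Pick form $A$ and the shape operator $S$.

The scale is *normalized* if
$$\tau(X+sY)=1\quad\text{for small }|s|.\tag{3}$$
This agrees with the definition in [M1, §4.2]. There, the covector $d\tau_X$ is parallel transported along the projective geodesic tangent to the affine normal, and $\tau$ is required to be its value on the position vector. That geodesic is the projection of the line $X+sY$, parallel covectors are constant, and $d\tau_X(X+sY)=1$.

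Conversely, every pair $(X,Y)$ satisfying (1) comes from a normalized scale. Indeed, $(x,s)\mapsto X(x)+sY(x)$ projects to a parametrization of a neighbourhood of $M$. So (3) defines $\tau$ near $M$, and we extend it arbitrarily.

Put
$$E_{ab}=\mathrm{Ric}_{ab}-A_{acd}A_b{}^{cd},\qquad(\delta A)_{ab}=\nabla_cA_{ab}{}^c.$$

**Lemma 1.** *The tensor $A$ is symmetric and trace-free, $S$ is symmetric, and*
$$\begin{aligned}(n-1)P-S&=E-\delta A-(\operatorname{tr}S)h,\\ (n-1)S-P&=E+\delta A-(\operatorname{tr}P)h,\end{aligned}\tag{4}$$
$$(n-1)Q_c=\nabla_c\operatorname{tr}P-\nabla^bP_{cb}+A_c{}^{ab}P_{ab}.\tag{5}$$
*In particular, $P$ and $Q$ are natural in $\mathrm{Ric},A,S$.*

*Proof.* Differentiating the determinant condition covariantly gives $A_{ab}{}^b=0$. Differentiating the first equation of (1) gives
$$\nabla_cX_{ab}=A_{abc}Y+G_{cab}{}^dX_d+\big(A_{ab}{}^eP_{ce}+h_{ab}Q_c-\nabla_cP_{ab}\big)X,$$
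where
$$G_{cab}{}^d=A_{ab}{}^eA_{ce}{}^d-\nabla_cA_{ab}{}^d-h_{ab}S_c{}^d-P_{ab}\delta_c{}^d.$$
Insert this in the Ricci identity $\nabla_aX_{cb}-\nabla_cX_{ab}=R_{ca}{}^d{}_bX_d$.

The $Y$-component shows that $A$ is totally symmetric. The $X_d$-component is
$$G_{acb}{}^d-G_{cab}{}^d=R_{ca}{}^d{}_b.$$
Contracting $c$ with $d$ gives the first line of (4), which shows that $S$ is symmetric. Contracting $a$ with $b$ gives the second line. The $X$-component, with $a$ and $b$ contracted, is (5).

The trace of (4) is
$$(n-1)(\operatorname{tr}S+\operatorname{tr}P)=\operatorname{tr}E.\tag{6}$$
The last assertion follows from the first line of (4) and from (5). ∎

## 3. The Monge–Ampère equation along the normal lines

Fix a normalized scale. Near $M$, the hypersurface $\{\tau=1\}$ is parametrized by
$$Z(x,s)=X(x)+sY(x),$$
and $\Omega$ is the side $s<0$. A prime denotes $\partial_s$, and $\nabla$ acts in $x$ at fixed $s$. We take components in an $h$-orthonormal basis. By (1),
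$$Z'=Y,\qquad Z_a=(1+sS)_a{}^bX_b-sQ_aX,$$
and hence
$$\mathrm{vol}_\tau=\det(1+sS)\,ds\,\mathrm{vol}_h.\tag{7}$$

A density $\rho$ of weight 2 is determined near $M$ by the function $f(x,s)=\rho(Z(x,s))$. We write $\mathcal J[f]$ for $\mathcal J[\rho]$.

Let $\omega=d\rho$ at the point $Z(x,s)$. Then $\omega(Z)=2f$ by homogeneity, $\omega(Y)=f'$, and $\omega(Z_a)=\nabla_af$. So the components $q=\omega(X)$ and $p_b=\omega(X_b)$ are
$$q=2f-sf',\qquad p=(1+sS)^{-1}(\nabla f+sqQ).$$

The Hessian $H=D^2\rho$ is symmetric and satisfies
$$H(Z,\cdot)=\omega,\qquad H(Y,\cdot)=\omega',\qquad H(Z_a,\cdot)=\nabla_a\omega.$$
The Leibniz rule and (1) give
$$\begin{aligned}m_a&:=H(Z_a,Y)=\nabla_af'-S_a{}^bp_b+qQ_a,\\ K_{ab}&:=H(Z_a,X_b)=f'h_{ab}+qP_{ab}+\nabla_ap_b+A_{ab}{}^cp_c.\end{aligned}$$
Now take the matrix of $H$ with rows indexed by $(Z,Y,Z_a)$ and columns by $(Z,Y,X_b)$. The determinants of these two frames have product $\det(1+sS)$. Therefore
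$$\boxed{\ \det(1+sS)\,\mathcal J[f]=\det\left(\begin{array}{cc|c}2f&f'&p_b\\ f'&f''&p_b'\\ \hline \nabla_af&m_a&K_{ab}\end{array}\right).\ }\tag{8}$$

For a defining density, $f$, $\nabla f$, $q$ and $p$ vanish at $s=0$, and $f'>0$ there. So (8) gives $\mathcal J[f]=-(f')^{n+2}$ on $M$. Thus $\mathcal J[f]=-1$ on $M$ if and only if $f=s+O(s^2)$.

**Lemma 2.** *If $f=s+O(s^2)$, $k\ge2$, and $\phi(x,s)$ is smooth, then*
$$\mathcal J[f+\phi s^k]=\mathcal J[f]-k(n+4-2k)\,\phi\,s^{k-1}+O(s^k).$$

*Proof.* We have $q=O(s)$ and $p=O(s^2)$, and both change by $O(s^k)$ when $\phi s^k$ is added to $f$. Hence the entries of the two off-diagonal blocks in (8) are $O(s)$ and change by $O(s^{k-1})$. All other entries change by $O(s^{k-2})$.

A term in the expansion of the determinant that contains one entry from the off-diagonal blocks contains at least two. Every such term therefore changes by $O(s^k)$. The remaining terms add up to
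$$\big(2ff''-(f')^2\big)\det K.$$
The first factor is $-1+O(s)$ and changes by $2k(k-2)\phi s^{k-1}+O(s^k)$. The matrix $K=h+O(s)$ changes by $k\phi s^{k-1}h+O(s^k)$, so $\det K$ changes by $nk\phi s^{k-1}+O(s^k)$. The product changes by $k(2k-4-n)\phi s^{k-1}+O(s^k)$. Finally, $\det(1+sS)=1+O(s)$. ∎

Write $[s^j]$ for the $j$-th Taylor coefficient at $s=0$.

**Proposition 3.** *A defining density is a Fefferman density if and only if $f\sim s+f_2s^2+f_3s^3+\cdots$ with*
$$f_k=\frac{[s^{k-1}]\ \mathcal J[\,s+f_2s^2+\dots+f_{k-1}s^{k-1}]}{k(n+4-2k)}\tag{9}$$
*for $2\le k\le n/2+1$ if $n$ is even, and for all $k\ge2$ if $n$ is odd. Such densities exist, and these coefficients $f_k$ are natural in $A,S,P,Q$.*

*Proof.* The denominator is nonzero in the stated range. Write $f$ as $s+\dots+f_{k-1}s^{k-1}+\phi s^k$. By Lemma 2, equation (9) is equivalent to $[s^{k-1}]\mathcal J[f]=0$. This proves the first assertion.

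For existence, define the $f_k$ by (9). Take $f$ to be the resulting polynomial if $n$ is even, and use Borel's lemma if $n$ is odd. Away from $M$, patch with any defining density.

For naturality, suppose a function $f$ has natural Taylor coefficients. Since $(1+sS)^{-1}=\sum_i(-sS)^i$, so do $q$, $p$, $m$ and $K$. The determinant of a matrix is a universal polynomial in the traces of its powers, and for both matrices in (8) these traces are sums of complete contractions. So $\mathcal J[f]$ has natural Taylor coefficients. Induction on $k$ in (9) finishes the proof. ∎

## 4. Proof of the theorem

Keep a normalized scale $\tau$, and let $\rho$ be a Fefferman density.

**The volume element.** Since $\rho=-u^2/2$,
$$D^2\rho=-du\otimes du+u^2g,\qquad du(Z)=u,\qquad g(Z,\cdot)=0.$$
So $D^2\rho$ is block diagonal for the splitting $\mathbb RZ\oplus\ker du$, with blocks $-u^2$ and $u^2g$. At $s=0$, the matrix in (8) shows that $D^2\rho$ has signature $(n+1,1)$. Hence $g$ is positive definite near $M$. Taking determinants gives
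$$\mathrm{vol}_g=(-\mathcal J[\rho])^{1/2}\,y^{-n-2}\,\mathrm{vol}_\tau,\qquad y:=u/\tau=(-2f)^{1/2}.$$

Use $r=f(x,s)$ as a coordinate in place of $s$, and write $\mathrm{vol}_\tau=v(x,r)\,dr\,\mathrm{vol}_h$ with $v\sim\sum v_jr^j$. The coefficient $v_j$ is the formal residue of $r^{-j-1}v\,dr$. Residues are invariant under a change of variable, so (7) gives
$$v_j=[s^j]\ \frac{\det(1+sS)}{(1+f_2s+f_3s^2+\cdots)^{j+1}}.\tag{10}$$
This involves only $S$ and $f_2,\dots,f_{j+1}$. By Proposition 3 and Lemma 1, **$v_j$ is natural in $\mathrm{Ric},A,S$ whenever $2j\le n$.**

Put $a_j=(-\tfrac12)^jv_j$. Since $r=-y^2/2$ and $\mathcal J[\rho]=-1+O(y^{n+2})$,
$$\mathrm{vol}_g=\Big(\sum_{0\le2j\le n}a_j\,y^{2j-n-1}+O(1)\Big)\,dy\,\mathrm{vol}_h.$$
Let $\eta$ be a small positive function on $M$. Integrating in $y$, we find that the complement in $\Omega$ of the collar $\{0<y\le\eta(x)\}$ has volume
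$$\int_M\Big(\sum_{0\le2j<n}\frac{a_j\,\eta^{2j-n}}{n-2j}-a_{n/2}\log\eta\Big)\mathrm{vol}_h+C+O(\max\eta).\tag{11}$$
Here $C$ does not depend on $\eta$, and the logarithmic term is absent if $n$ is odd.

**Proof of (b).** Taking $\eta=\varepsilon$ gives the expansion for the scale $\tau$, with
$$c_{2j-n}=\frac{(-1/2)^j}{n-2j}\int_Mv_j\,\mathrm{vol}_h,\qquad L=\Big(-\frac12\Big)^{n/2}\int_Mv_{n/2}\,\mathrm{vol}_h.\tag{12}$$
We have just shown that these integrands are natural in $\mathrm{Ric},A,S$.

**Proof of (a).** Let $\hat\tau$ be any scale. Both $r$ and $\hat r=\rho/\hat\tau^2$ are defining functions, so $r=\hat r\,\beta(x,\hat r)^2$ near $M$, with $\beta$ smooth and positive. For small $\varepsilon$, the volume of $\{u>\varepsilon\hat\tau\}$ is therefore (11) with
$$\eta=\varepsilon\,\beta(x,-\varepsilon^2/2).$$
Now $\eta^{2j-n}$ is $\varepsilon^{2j-n}$ times a smooth function of $(x,\varepsilon^2)$, and $\log\eta=\log\varepsilon+\log\beta(x,0)+o(1)$. So the expansion has the stated form. If $n$ is odd, the integral in (11) contributes only odd powers of $\varepsilon$, so $V=C$ for every $\hat\tau$. If $n$ is even, the coefficient of $\log(1/\varepsilon)$ is $\int_Ma_{n/2}\,\mathrm{vol}_h$ for every $\hat\tau$.

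**Proof of (c).** Let $h\in[h]$, and let $X$ be the corresponding section. Use the freedom (2) to arrange $\operatorname{tr}S=\operatorname{tr}P$. By (6), both traces then equal
$$\mu:=\frac{\mathrm{Scal}-|A|^2}{2(n-1)}.$$
By (a), we may compute $L$ in the normalized scale of this pair $(X,Y)$.

If $n>2$, adding and subtracting the two lines of (4) gives
$$S=\frac{E-\mu h}{n-2}+\frac{\delta A}{n},\qquad P=\frac{E-\mu h}{n-2}-\frac{\delta A}{n}.\tag{13}$$
So $S$ is natural in $\mathrm{Ric}$ and $A$, and hence so is $F=(-\frac12)^{n/2}v_{n/2}$.

It remains to treat $n=2$. In every dimension, (8) gives $\mathcal J[s]=-1+s(\operatorname{tr}S-\operatorname{tr}P)+O(s^2)$. With our choice of $Y$, (9) and (10) give $f_2=0$ and $v_1=\mu$. So for $n=2$,
$$L=-\frac14\int_M(\mathrm{Scal}-|A|^2)\,\mathrm{vol}_h.$$
This completes the proof of the theorem. ∎

## 5. Dimensions four and six

Define $\sigma_j$ by $\det(1+sT)=\sum_j\sigma_j(T)s^j$.

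**Corollary.** *Let $h\in[h]$. Define $S$ and $P$ by (13), and $Q$ by (5). Then*
$$L=\frac18\int_M\big(\sigma_2(S)+\sigma_2(P)\big)\,\mathrm{vol}_h\qquad(n=4),$$
$$L=-\frac1{16}\int_M\big(\sigma_3(S)+\sigma_3(P)-2|Q|^2\big)\,\mathrm{vol}_h\qquad(n=6).$$

*Proof.* Use the scale from the proof of (c), so that $f_2=0$. We write $\equiv$ for equality modulo divergences.

First evaluate (8) on the function $s+f_3s^3$. Its tangential gradient is $O(s^3)$, and
$$q=s-f_3s^3,\qquad p=s^2Q+s^3\alpha+O(s^4),\qquad m=sQ+O(s^2)$$
for some 1-form $\alpha$. Modulo $O(s^4)$, the Schur complement of $K$ in (8) has determinant
$$2s\,(6f_3s-2|Q|^2s^2)-(1+3f_3s^2-|Q|^2s^3)(1+3f_3s^2),$$
which is $-(1-6f_3s^2+3|Q|^2s^3)+O(s^4)$.

Put $(\mathcal D\alpha)_{ab}=\nabla_a\alpha_b+A_{ab}{}^c\alpha_c$. Its trace is a divergence. We have
$$K=h+sP+s^2(3f_3h+\mathcal DQ)+s^3(\mathcal D\alpha-f_3P)+O(s^4).$$
Integration by parts and (5) give $\langle\mu h-P,\mathcal DQ\rangle\equiv-(n-1)|Q|^2$. Thus $[s]\det K=\mu$, and
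$$\begin{aligned}{}[s^2]\det K&\equiv\sigma_2(P)+3nf_3,\\ [s^3]\det K&\equiv\sigma_3(P)+\langle\mu h-P,\,3f_3h+\mathcal DQ\rangle-\mu f_3\\ &\equiv\sigma_3(P)+(3n-4)\mu f_3-(n-1)|Q|^2.\end{aligned}$$

Multiply the two determinants, and use Lemma 2 to account for the term $f_4s^4$. The Fefferman condition then gives
$$\begin{aligned}\sigma_2(S)&\equiv\sigma_2(P)+3(n-2)f_3&&(n\ge4),\\ \sigma_3(S)&\equiv\sigma_3(P)+(3n-10)\mu f_3+(n-4)(4f_4-|Q|^2)&&(n\ge6).\end{aligned}$$
By (10), $v_2=\sigma_2(S)-3f_3$ and $v_3=\sigma_3(S)-4\mu f_3-4f_4$. Hence
$$2v_2\equiv\sigma_2(S)+\sigma_2(P)\quad(n=4),\qquad 2v_3\equiv\sigma_3(S)+\sigma_3(P)-2|Q|^2\quad(n=6).$$
Now apply (12). ∎

For $n=4$, substituting (13) gives
$$8L=\int_M\Big(\tfrac1{12}(\operatorname{tr}E)^2-\tfrac14|E|^2-\tfrac1{16}|\delta A|^2\Big)\mathrm{vol}_h.$$
By the Chern–Gauss–Bonnet theorem, the right side is the expression at the end of [M1], where the normalizing factor 8 is suppressed.
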